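\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hmargin=2.5cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Fp}{F_\lambda^{p}}
\newcommand{\Fps}{F_\lambda^{p,*}}
\DeclareMathOperator{\ind}{ind}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Symmetrization and K-theory]{Symmetrization does not preserve the K-theory of reduced $L^p$-operator algebras of groups and \'etale groupoids}
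\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liao and Yu conjectured that, for every group $G$, the inclusion of the symmetrized algebra $\Fps(G)$ in the reduced $L^p$-operator algebra $\Fp(G)$ is an isomorphism in K-theory. We disprove this conjecture. For every $p\neq 2$ sufficiently close to $2$ we construct a finitely generated group for which the induced map on $K_0$ is not surjective. For \'etale groupoids we obtain such examples for every $p\in(1,\infty)\setminus\{2\}$. The obstruction is a family of Fredholm indices attached to expanders in a small cancellation group.
\end{abstract}

\maketitle

\section{Introduction}

Convolution on $L^p$-spaces attaches to a group or an \'etale groupoid $\G$ a Banach algebra $\Fp(\G)$, which for $p=2$ is the reduced $C^*$-algebra. These algebras go back to Herz \cite{Herz} for groups and to Gardella and Lupini \cite{GL} for groupoids. For $p\neq2$ they have no natural involution. The adjoint of a convolution operator on $\ell^p$ acts on $\ell^{p'}$, where $p'$ is the conjugate exponent, and it can be unbounded on $\ell^p$ \cite{Ob,Py}. The usual remedy is the symmetrized algebra $\Fps(\G)$, whose norm is the maximum of the operator norms on $\ell^p$ and $\ell^{p'}$. It fits into a diagram
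\begin{equation}\label{eq:zigzag}
\Fp(\G)\xleftarrow{\ \iota_p\ }\Fps(\G)\longrightarrow C^*_r(\G),
\end{equation}
in which the second arrow comes from interpolation. In general there is no natural homomorphism between the two outer algebras, so \eqref{eq:zigzag} is the basic means of comparing their K-groups.

Many computations have found the same K-groups for all exponents. Phillips did so for the $L^p$-Cuntz algebras \cite{Ph}, and Zhang and Zhou for $L^p$ Roe algebras of spaces of finite asymptotic dimension \cite{ZZ}. Austad, Ortega and Palmstr{\o}m treated \'etale groupoids of polynomial growth \cite{AOP1}. They later showed that both arrows in \eqref{eq:zigzag} identify the K-groups when $\G$ has strong subexponential growth \cite{AOP2}. The first arrow has seemed the more robust of the two. Liao and Yu \cite{LY} proved that $\iota_p$ is an isomorphism in K-theory for all groups with property RD, whether or not the Baum--Connes conjecture is known for them. They report that Kasparov and Yu obtained the same conclusion for groups acting properly on an $L^p$-space. On this evidence they conjectured that it holds for every group \cite[Section 1, and Problem 2 of the last section]{LY}. Our main result shows that it does not.

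\begin{introtheorem}[cf.\ Theorem \ref{thm:groups}]\label{thm:A}
Let $p\in(1,\infty)$ satisfy $2<\max\{p,p'\}\le 2+10^{-4}$. There are a finitely generated group $G$ and an idempotent in $\Fp(G)$ whose class is not in the image of
\[(\iota_p)_*\colon K_0(\Fps(G))\to K_0(\Fp(G)).\]
\end{introtheorem}

Thus \eqref{eq:zigzag} does not always define a map from $K_0(\Fp(G))$ to $K_0(C^*_r(G))$. The recent counterexamples to the Baum--Connes conjecture \cite{OAI1,OAI2,Yu} do not decide this question, since their exotic classes are represented by projections in $C^*_r(G)$. Here we need an idempotent that is bounded on one side of $p=2$, and we must exclude every equivalent idempotent that is bounded on both sides.

The restriction on $p$ in Theorem \ref{thm:A} comes from the norms of certain idempotents in the group ring. It disappears for groupoids, which is the setting of \cite{AOP2}.

\begin{introtheorem}[cf.\ Theorem \ref{thm:groupoids}]\label{thm:B}
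For every $p\in(1,\infty)\setminus\{2\}$ there is a second countable Hausdorff ample groupoid $\G$ with compact unit space such that $(\iota_p)_*\colon K_0(\Fps(\G))\to K_0(\Fp(\G))$ is not surjective.
\end{introtheorem}

The groups are built on the model of \cite{OAI1}. Expanders are embedded in a Cayley graph by graphical small cancellation \cite{Gro,Osa}, and error-correcting codes allow an element of a group ring to recognize them. That work in turn draws on the ghost projections of \cite{HLS} and the lamp modules of \cite{Aus}. We also decompose the Cayley graph into disjoint parts of expanders and a forest, as in \cite{OAI2}, and we label the expanders by the counting method of \cite{EG}.

The new ingredients are as follows. Part of each edge label is recorded only at the tail of the edge. A walk along the orientation can then follow an expander, whereas a walk against it meets many decoys. For suitable $p>2$ the resulting operator has a spectral gap on $\ell^p$, which gives the idempotent. Changing the sign on one copy of an expander defines a Fredholm index, which equals $1$ on this idempotent. For a class from $K_0(\Fps)$, we choose a configuration in which the decoys cannot be told from the expander, and we deform the sign change away. Every path runs at least half of the time against the orientation in one of its two directions. Having both norms available lets us use the better direction.

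Section \ref{sec:prelim} fixes notation. Section \ref{sec:geom} contains the small cancellation geometry, and Section \ref{sec:codes} defines the group and the groupoid. In Section \ref{sec:K} we construct the idempotent and prove the obstruction. The parameters are chosen in Section \ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

Let $\G$ be a Hausdorff \'etale groupoid with compact unit space; discrete groups are included. For $f\in C_c(\G)$, let $\|f\|_p$ be the supremum over all units $u$ of the norm of convolution by $f$ on $\ell^p(\G_u)$, and put $\|f\|_{p,*}=\max\{\|f\|_p,\|f^*\|_p\}$. The completions are $\Fp(\G)$ and $\Fps(\G)$. Matrices are normed as operators on $\ell^p$-direct sums. Since $\|f^*\|_p=\|f\|_{p'}$, the involution carries $\iota_p$ to $\iota_{p'}$. It therefore suffices to prove our theorems for $p>2$.

If $e_0,e_1$ are idempotent operators on a Banach space with compact difference, let $\ind(e_0,e_1)$ be the Fredholm index of $e_1\colon\operatorname{ran}e_0\to\operatorname{ran}e_1$. It is additive under direct sums and locally constant on the set of such pairs. Hence two bounded unital representations $\rho_0,\rho_1$ of a Banach algebra that agree modulo compact operators define a homomorphism $[e]\mapsto\ind(\rho_0(e),\rho_1(e))$ from $K_0$ to $\Z$; compare \cite{Cu}.

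Call an element $a$ of a Banach algebra \emph{gapped} if its spectrum misses the line $\operatorname{Re}z=1/2$. This holds if $a^2-a$ has spectral radius less than $1/4$, or if $\|a^3-a\|<3/8$. Let $\chi(a)$ denote the Riesz idempotent for the half-plane $\operatorname{Re}z>1/2$. Along a norm-continuous path of pairs $(a_t,b_t)$ of gapped operators with compact differences, $\ind(\chi(a_t),\chi(b_t))$ is constant.

A \emph{connection} on a connected graph assigns to each oriented edge an element of an abelian group, the unit circle unless we say otherwise, and to the reversed edge its inverse. Two connections are \emph{gauge equivalent} if they differ by a coboundary, that is, if they have the same holonomy along closed paths. A connection is \emph{flat} if it is gauge equivalent to $1$. We write $[k]=\{1,\dots,k\}$.

\section{Small cancellation geometry}\label{sec:geom}

Fix integers $m\ge10^4$, $K\ge(2m)^{8000}$ and $L,M\ge1$, and put $d=2m$. Our alphabet is
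\[S=[m]\times[K]\times[M]\times[L].\]
A letter $(i,k,b,c)$ has \emph{port} $i$, \emph{colour} $k$, \emph{tail mark} $b$ and \emph{hidden mark} $c$. The \emph{shadow} of a word, or of a labelled path, is obtained by forgetting both marks.

\subsection{The graphs}

\begin{lemma}\label{lem:graphs}
There are multiples $g_1<g_2<\cdots$ of $100$, with $g_1$ as large as desired, and connected $S$-labelled oriented graphs $X_n$ with $N_n=d^{12g_n}$ vertices, having at most one outgoing and one incoming edge of each port at each vertex, such that the following hold.
\begin{enumerate}[label=\textup{(X\arabic*)}]
\item The girth of $X_n$ is at least $g_n$. Its oriented adjacency matrix $A_n$ and the averaging projection $J_n$ satisfy $\|A_n-mJ_n\|\le3\sqrt m$ on $\ell^2(X_n)$.
\item For every $\eta>0$ there is $\delta>0$ such that, for all large $n$, any $k\le\delta N_n$ vertices of $X_n$ span at most $(1+\eta)k$ edges.
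\item The shadow of a reduced path of length $g_n/100$ in $X_n$ is not the shadow of another path in any $X_{n'}$.
\item A reduced shadow of length $t\le n$ can be read from at most $2(2/K)^tN_n$ vertices of $X_n$.
\item The law of the labelled ball of radius $n$ about a uniformly random vertex of $X_n$ changes by at most $1/n$ in total variation if all marks are resampled independently and uniformly.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $X_1,\dots,X_{n-1}$ are chosen, and write $\ell_{n'}=g_{n'}/100$. Let $g=100\ell$ and $N=d^{12g}$. High probability will refer to $g\to\infty$.

Take $m$ independent uniform permutations of $[N]$, and let the $i$th one define the edges of port $i$. By the theorem of Bordenave and Collins \cite{BC}, the norm of their sum on the functions of mean zero converges in probability to the norm of the sum of $m$ free generators in the regular representation. The latter is $2\sqrt{m-1}$ \cite{AO}. For $k<j\le2k$, the expected number of $k$-sets spanning at least $j$ edges is at most
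\[\binom Nk\binom{mk}{j}(k/N)^j\le d^{3k}(k/N)^{j-k}.\]
Taking $j=k+1$ and $k\le2g$ shows that, with high probability, the cycles of length less than $g$ are pairwise disjoint. Taking $j=\lfloor(1+\eta)k\rfloor+1$, with $\eta\le 1/2$ and $d^3\delta^\eta\le1/2$, gives the bound in (X2) with high probability. We require it for $\eta=1/2,\dots,1/(n+1)$. Delete one edge from each short cycle. This changes the adjacency matrix by an operator of norm at most $1$, so (X1) holds. The graph is connected: a component $Z$ with $|Z|\le N/2$ would span at least $(m-1)|Z|$ and at most $(m/2+3\sqrt m)|Z|$ edges.

Next we choose colours. Call a colouring of an edge set $D$ good if, for every $n'<n$, no reduced path of length $\ell_{n'}$ in $D$ has a shadow that is read in $X_{n'}$. Let $c(D)$ count the good colourings. We claim that $c(D\cup\{e\})\ge(K/2)c(D)$ for $e\notin D$, and we use induction on $|D|$. A bad extension of a good colouring of $D$ is determined by $n'$, a path of length $\ell_{n'}$ through $e$, a vertex of $X_{n'}$, and a good colouring of the remaining edges. The number of bad extensions is therefore at most
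\[\sum_{n'<n}\ell_{n'}d^{\ell_{n'}}N_{n'}(2/K)^{\ell_{n'}-1}c(D)\le\frac K2\,c(D)\sum_{t\ge1}(4d^{1201}/K)^t\le\frac K2\,c(D).\]
This proves the claim. So in a uniformly random good colouring of all edges, any $t$ given edges have prescribed colours with probability at most $(2/K)^t$.

Two distinct reduced paths of length $\ell$ with the same sequence of ports and directions have different $t$th edges for every $t$. Among these $\ell$ pairs of edges, at least $\ell/3$ are mutually disjoint. The paths thus have equal shadows with probability at most $(4/K)^{\ell/3}$. There are at most $N^2d^\ell=d^{2401\ell}$ such pairs of paths, so with high probability none has equal shadows. Together with goodness at all stages, this gives (X3).

Let $\phi$ be the fraction of vertices from which a given shadow of length $t\le n$ can be read. For fixed $j$, the paths issuing from $j$ random vertices are disjoint with probability $1-o(1)$. Hence $\E\phi^j\le(2/K)^{jt}+o(1)$. Markov's inequality with $j$ large gives (X4) with high probability. Finally, choose the marks independently and uniformly. The frequency of each of the finitely many types of labelled $n$-balls has variance $O(1/N)$, which gives (X5).
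\end{proof}

\subsection{Blocks and cores}

Let $F$ be the free group on $S$. Let $\Gamma$ be its quotient by the labels of all closed paths in all $X_n$, and let $\X$ be the Cayley graph of $\Gamma$, with an edge from $x$ to $xs$ for $s\in S$. The image $C$ of a label-preserving map $X_n\to\X$ is a \emph{block of type $n$}, and we put $g_C=g_n$.

By (X3) the presentation satisfies the graphical $C'(1/100)$ condition. We use the following consequences; see \cite[Section 2]{GS}. Blocks are isometrically embedded and convex, and each has a unique parametrization. A reduced path lying in two different blocks $C,D$, called a \emph{piece}, has length less than $\min\{g_C,g_D\}/100$. A simple closed path in $\X$ bounds a disc diagram whose faces are simple cycles of blocks and whose interior arcs are pieces. By the curvature formula recalled there, this diagram either is a single face or has two faces with one exterior arc and at most three interior arcs. This gives Greendlinger's lemma in the following form.
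\begin{itemize}
\item[(G)] A based simple closed path in $\X$ has a subpath, without the base vertex in its interior, that lies in a block $C$, has length greater than $0.97g_C$, and has endpoints at distance less than $0.03g_C$.
\end{itemize}

Fix a vertex $o$ and a spanning tree of geodesics from $o$. Let $\gamma_v$ be the tree path from $o$ to $v$. If $v$ lies in a block $C$, then $\gamma_v\cap C$ is a final segment of $\gamma_v$ by convexity. Its length is the \emph{depth} of $v$ in $C$, and the vertices of depth $0$ are the \emph{entries} of $C$. Since pieces are short, a vertex has depth at least $g_C/10$ in at most one block $C$.

\begin{definition}
The \emph{core} $C^\circ$ of a block $C$ is its set of vertices of depth at least $g_C/5$. An edge with both endpoints in $C^\circ$ is a \emph{core edge} of $C$. A vertex that lies in no core is \emph{free}.
\end{definition}

\begin{lemma}\label{lem:ladder}
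Let $v,w$ be the endpoints of an edge outside the tree, or two different entries of a block $C_0$. Then there is a block $C$, different from $C_0$ in the second case, in which $v$ and $w$ both have depth greater than $0.4g_C$.
\end{lemma}

\begin{proof}
Let $\eta$ be the given edge, or a geodesic from $v$ to $w$ in $C_0$. Together with the parts of $\gamma_v$ and $\gamma_w$ after their last common vertex, it forms a simple closed path, which we base at that vertex. Let $Q\subset C$ be given by (G). Write $Q=Q_1Q_2Q_3$ according to the three geodesic sides, with $Q_2\subset\eta$. The path $Q$ is not geodesic, so it does not lie in one side. In the second case it therefore contains an edge outside $C_0$, and $C\ne C_0$. In both cases $|Q_2|\le0.01g_C$.

If $Q_3$ were trivial, then $|Q_1|\le0.04g_C$ because $Q_1$ is geodesic, and $Q$ would be too short. The same applies with $Q_1$ and $Q_3$ interchanged. So $Q_1$ and the reverse of $Q_3$ are final segments of $\gamma_v$ and $\gamma_w$. Comparing distances from $o$ shows that their lengths differ by at most $0.04g_C$. Their sum exceeds $0.96g_C$.
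\end{proof}

\begin{proposition}\label{prop:cores}
The cores are pairwise disjoint, and the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every edge outside the tree is a core edge.
\item For each block $C$, the set $C\setminus C^\circ$ lies in a ball of $C$ of radius $0.21g_C$.
\item A block $C$ meets the core of at most one other block $C'$, called its \emph{parent}. If $C'$ exists, then $\operatorname{dist}(o,C)\ge\operatorname{dist}(o,C')+g_{C'}/10$.
\end{enumerate}
\end{proposition}

\begin{proof}
Disjointness was noted above, and (a) follows from Lemma \ref{lem:ladder}. By the same lemma, any two entries of $C$ are joined by a piece, which gives (b). For (c), let $u$ lie in $C$ and in the core of $C'\neq C$. The final segment of $\gamma_u$ in $C$ is then a piece. So the entry of $C$ on $\gamma_u$ has depth greater than $0.19g_{C'}$ in $C'$. This entry cannot be so deep in a second block, so Lemma \ref{lem:ladder} shows that every entry of $C$ has depth greater than $0.19g_{C'}$ in $C'$. This determines $C'$. The inequality follows because a point of $C$ nearest to $o$ is an entry.
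\end{proof}

In particular, a block containing $o$ has no parent. We also note that a ball of radius $0.4g_C$ in $C$ is a tree with at most $|C|^{1/2}$ vertices.

\subsection{Extending connections}

Closed paths in $\X$ are products of conjugates of closed paths in blocks. So two connections on $\X$ that are gauge equivalent on every block are gauge equivalent.

\begin{lemma}\label{lem:gauge}
Let $B$ be a block.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every real $1$-cochain on $B$ extends to a $1$-cochain $a$ on $\X$ that vanishes at infinity and that, on each block $C\ne B$, is the coboundary of a function $\phi_C$ supported in a ball of radius $0.4g_C$.
\item For every $\eta>0$ there is $r(\eta)$, independent of $B$, with the following property. Every connection on $B$ extends to a connection $\alpha$ on $\X$ that is flat on all other blocks and satisfies $|\alpha(e)-1|\le\eta$, unless $e$ is within distance $r(\eta)$ of an edge of $B$ on which $\alpha\neq1$.
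\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $o\in B$. Put $a=0$ on the edges outside $B$ that are not core edges. We define $a$ on the core edges of the blocks $C\neq B$ by induction on $\operatorname{dist}(o,C)$; none of these edges lies in $B$.

Write $g=g_C$, and let $v$ be the centre of the ball in Proposition \ref{prop:cores}(b). The edges of $C$ that are not core edges of $C$ lie within distance $g/4$ of $v$, and $a$ is already defined on them. It vanishes there except on edges of $B$ and on core edges of the parent. On the ball of radius $0.4g$ about $v$ in $C$, which is a tree, let $\phi$ be the function with $\phi(v)=0$ whose coboundary is $a$ on these edges and $0$ on the core edges of $C$. Let $\psi$ be the radial function that is $1$ up to radius $g/4$, is $0$ from radius $0.4g$ on, and is linear in between. Put $\phi_C=\psi\phi$, and let $a$ be its coboundary on $C$. This preserves the values already defined, and on core edges $e$ of $C$ we have
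\begin{equation}\label{eq:slope}
|a(e)|\le7\|\phi\|_\infty/g_C.
\end{equation}

A geodesic in $C$ meets $B$ and the parent in at most one piece each. So for each core edge $e$ of $C$ there is an edge $e'$ of $C$, which is an edge of $D=B$ or a core edge of the parent $D$, such that
\begin{equation}\label{eq:decay}
|a(e)|\le\tfrac12\min\{1,g_D/g_C\}\,|a(e')|.
\end{equation}
Iterating $e\mapsto e'$ leads to an edge of $B$. Put $a_0=\max_B|a|$. If $|a(e)|>\eta$, there are at most $\log_2(a_0/\eta)$ steps, and all blocks $C$ visited have $g_C\le g_Ba_0/\eta$. Such edges $e$ lie at bounded distance from $B$, which proves (a).

(b) Write the connection on $B$ as $e^{ia}$ with $|a|\le\pi$. Repeat the construction, but reduce $\phi$ modulo $2\pi$ to $(-\pi,\pi]$ before multiplying by $\psi$, and use the coboundary of $\psi\phi$ only to define $a$ on the core edges of $C$. The reduced function is still constant along these edges, and $|\phi|$ has not increased. So $\alpha=e^{ia}$ is flat on $C$, and \eqref{eq:slope} and \eqref{eq:decay} still hold. If $|a(e)|>\eta$, the iteration now takes at most $\log_2(\pi/\eta)$ steps, through blocks with $g_C\le7\pi/\eta$, and it ends at an edge of $B$ with $a\neq0$.
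\end{proof}

\section{Codes and convolution algebras}\label{sec:codes}

A \emph{symbol} is an element $u=(u_i^+,u_i^-)_{i\in[m]}$ of the vector space $V=(\F_2^{[K]\times[M]}\times\F_2^{[K]})^m$. Write $\epsilon_{k,b}$ and $\epsilon_k$ for the standard basis vectors. The symbol $u$ \emph{admits} $(i,k,b,c)$ as an outgoing letter if $u_i^+=\epsilon_{k,b}$, and as an incoming letter if $u_i^-=\epsilon_k$. Given symbols on the vertices, an edge is \emph{open} if its label is admitted at both ends. The \emph{pattern} $y_n\colon X_n\to V$ has the coordinates required to open every edge of $X_n$, and is $0$ at unused ports. Thus the colour of an edge is recorded at both ends, the tail mark at the tail only, and the hidden mark nowhere.

\begin{lemma}\label{lem:codes}
If $g_1$ is large, there are linear subspaces $\mathcal C_n\subset V^{X_n}$ containing $y_n$ with the following properties. Every $V$-valued function on a ball of radius $g_n/4$ extends to an element of $\mathcal C_n$. For every $y\in\mathcal C_n\setminus\{y_n\}$, the open edges are spanned by at most $N_n/m$ vertices.
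\end{lemma}

\begin{proof}
Put $N=N_n$. Let $\mathcal C_n$ be spanned by $y_n$ and $N^{2/3}$ independent uniform vectors. The first property fails with probability at most $N2^{N^{1/2}\dim V-N^{2/3}}$. An endpoint of an open edge agrees with $y_n$ in one of its $d$ coordinates. For a uniform vector, more than $N/m$ vertices do so with probability at most $2^N(d2^{-K})^{N/m}\le2^{-N}$. Every linear combination involving one of the random vectors is uniform, and $0$ opens no edge. A union bound completes the proof.
\end{proof}

Each block $C$ inherits a code $\mathcal C_C$ and a pattern $y_C$. Let
\[Y=\{y\in V^\Gamma: y|_C\in\mathcal C_C\text{ for every block }C\}.\]
This is a compact group on which $\Gamma$ acts by left translation. Its dual $\widehat Y$ is an elementary abelian $2$-group, generated by the translates of a finite subgroup. We identify $\C\widehat Y$ with the locally constant functions on $Y$. The indicator of a coset of an open subgroup has norm $1$ in $\ell^1(\widehat Y)$.

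\begin{lemma}\label{lem:extend}
Fix $o$, and let $\mathcal B$ be a set of blocks closed under taking parents. Suppose symbols are given on all free vertices and on the cores of the blocks in $\mathcal B$, and that they restrict to an element of $\mathcal C_C$ on each $C\in\mathcal B$. Then they extend to an element of $Y$.
\end{lemma}

\begin{proof}
Treat the remaining blocks $C$ in order of $\operatorname{dist}(o,C)$. By Proposition \ref{prop:cores}, the symbols on $C\setminus C^\circ$ are already defined and those on $C^\circ$ are not. Lemma \ref{lem:codes} extends them to $C$.
\end{proof}

Call a connection on $\X$ \emph{admissible} if on each block it is gauge equivalent to the constant $1$ or the constant $-1$. Its holonomy along closed paths is then $\pm1$. Let $F_0$ consist of the words in $\ker(F\to\Gamma)$ that have trivial holonomy at every vertex for every admissible connection. This is a normal subgroup of $F$. Put $\widetilde\Gamma=F/F_0$. The kernel $W$ of $\widetilde\Gamma\to\Gamma$ is an elementary abelian $2$-group.

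\begin{definition}
Letting $\widetilde\Gamma$ act on $Y$ through $\Gamma$, we put
\[G=\widehat Y\rtimes\widetilde\Gamma,\qquad \G=Y\rtimes\widetilde\Gamma .\]
We write $\HH$ for either of them, and $\|\cdot\|_p$, $\|\cdot\|_{p,*}$ for the norms belonging to $\HH$.
\end{definition}

The group $G$ is finitely generated, and the transformation groupoid $\G$ is second countable, Hausdorff and ample. In both cases $\C G$ is dense in $\Fp(\HH)$ and in $\Fps(\HH)$.

For $y\in Y$ and any connection $\alpha$, define a representation $\rho_{y,\alpha}$ of $\widehat Y\rtimes F$ on $\ell^p(\Gamma)$ by
\begin{equation}\label{eq:rep}
(\rho_{y,\alpha}(s)\xi)(x)=\alpha(x,xs)\xi(xs),\qquad(\rho_{y,\alpha}(\phi)\xi)(x)=\phi(x^{-1}y)\xi(x),
\end{equation}
for $s\in S$ and $\phi\in\C\widehat Y$. The regular representations have the same form with vector values. Indeed, a section $x\mapsto\tilde x$ of $\widetilde\Gamma\to\Gamma$ gives a $W$-valued connection $\alpha_W(x,xs)=\tilde xs\,\widetilde{xs}^{-1}$. After inversion of the variable, the regular representation of $\G$ at $y$ is \eqref{eq:rep} on $\ell^p(\Gamma;\ell^p(W))$ with connection $\alpha_W$. That of $G$ acts on $\ell^p(\Gamma;\ell^p(\widehat Y\times W))$, with the function $\phi(x^{-1}\,\cdot\,)$ acting by convolution. Labels of closed paths of even length in a block belong to $F_0$. So on each block $C$, the connection $\alpha_W$ is gauge equivalent to a constant $z_C\in W$.

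\begin{lemma}\label{lem:contractive}
If $\alpha$ is admissible, then $\rho_{y,\alpha}$ factors through $G$ and extends to a contractive representation of $\Fp(\HH)$.
\end{lemma}

\begin{proof}
Holonomy at the identity defines a character $\omega$ of $W$, and $\alpha$ is gauge equivalent to $\omega\circ\alpha_W$. So $\rho_{y,\alpha}$ arises from a regular representation by replacing $\ell^p(W)$ by the character $\omega$, or $\ell^p(\widehat Y\times W)$ by the character $(y,\omega)$. These groups are locally finite. Given $h\in\C G$ and a finitely supported $\xi$, tensor $\xi$ with the restriction of the character to a sufficiently large finite subgroup. The regular representation of $h$ acts on this vector as $\rho_{y,\omega\circ\alpha_W}(h)$ acts on $\xi$.
\end{proof}

For $h\in\C G$ and $\gamma\in\Gamma$, let $h_\gamma(y)$ be the $(1,\gamma)$ entry of the matrix $\rho_{y,1}(h)$. The $(x,x\gamma)$ entry is then $h_\gamma(x^{-1}y)$.

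\begin{lemma}\label{lem:rows}
If $\HH=\G$, then $\sum_\gamma|h_\gamma(y)|^{p'}\le\|h\|_p^{p'}$ for all $y\in Y$. If $\HH=G$, then
\[\sum_\gamma\|h_\gamma\|_{L^2(\nu)}^{p'}\le\|h\|_p^{p'}\]
for every probability measure $\nu$ on $Y$.
\end{lemma}

\begin{proof}
The first inequality bounds a row of an operator on $\ell^p$. For the second, write $h=\sum_\gamma k_\gamma\tilde\gamma$, with all $k_\gamma$ supported in a finite subgroup $H\le\widehat Y\times W$. Then $h_\gamma(y)$ is the value of $k_\gamma$ at the character $(y,1)$. For a function $\zeta$ on $H$,
\[\sum_\gamma\|k_\gamma^**\zeta\|_{\ell^{p'}}^{p'}=\|h^**\zeta\|_{\ell^{p'}}^{p'}\le\|h\|_p^{p'}\|\zeta\|_{\ell^{p'}}^{p'}.\]
Let $\nu'$ be the image of $\nu$ in $\widehat H$. Take $\zeta=\sum_\psi\nu'(\psi)^{1/2}Z_\psi\psi$, with independent standard complex Gaussians $Z_\psi$. At every point of $H$, the variable $\zeta$ is a standard complex Gaussian and $k_\gamma^**\zeta$ is a complex Gaussian of variance $\|h_\gamma\|^2_{L^2(\nu)}$. Now take expectations.
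\end{proof}

\section{Applications to K-theory}\label{sec:K}

Fix $p\ge2$. Put $\Theta=\sqrt p\,(KM)^{1/2-1/p}$ if $\HH=G$, and $\Theta=1$ if $\HH=\G$. We use two conditions on the parameters. The first will give the idempotent:
\begin{equation}\tag{E}\label{E}
m^{-1/p'}(LM)^{1/p}+6\,m^{-1/p}L^{1/p'}\Theta\le1/50.
\end{equation}
The second will give the obstruction:
\begin{equation}\tag{O}\label{O}
dKLM\Big(\frac{2}{KL^2M^{3/2}}\Big)^{p/2}<1\quad\text{if }\HH=G,\qquad\quad d<(LM^{1/2})^{p-1}\quad\text{if }\HH=\G.
\end{equation}

Let $B$ be a block, and let $y\in Y$ satisfy $y|_B=y_B$. Use Lemma \ref{lem:gauge}(a) to extend the cochain that is $1$ on the positively oriented edges of $B$ to a cochain $a$ on $\X$. For $\theta\in[0,1]$ let $\rho_\theta=\rho_{y,\alpha_\theta}$, where $\alpha_\theta=e^{i\pi\theta a}$. Since $a$ vanishes at infinity, for each $h\in\C[\widehat Y\rtimes F]$ the operators $\rho_\theta(h)$ depend norm-continuously on $\theta$ and agree modulo compact operators. The connections $\alpha_0$ and $\alpha_1$ are admissible. By Lemma \ref{lem:contractive}, the pair $(\rho_0,\rho_1)$ defines a homomorphism
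\[\ind_{B,y}\colon K_0(\Fp(\HH))\to\Z.\]
The intermediate $\rho_\theta$ need not factor through $G$.

\subsection{An idempotent of index one}

For $s\in S$, let $e_s^+$ and $e_s^-$ be the indicators of the sets of $y\in Y$ for which $y(1)$ admits $s$ as an outgoing and as an incoming letter, respectively. Put
\[T=\frac1m\sum_{s\in S}e_s^+\,s\,e_s^-\in\C G.\]
Thus $m\rho_{y,1}(T)$ is the oriented adjacency matrix of the open edges.

\begin{proposition}\label{prop:idempotent}
Assume \eqref{E}. Then $T$ is gapped in $\Fp(\HH)$, and $P=\chi(T)$ satisfies $\ind_{B,y}[P]=1$ for every block $B$ and every $y\in Y$ with $y|_B=y_B$.
\end{proposition}

\begin{proof}
Let $\rho$ be a regular representation of $\HH$, or one of $\rho_0,\rho_1$. It acts on a space $\ell^p(\Gamma;E)$. On each block $C$ its connection has the form $\omega_C(x)^{-1}z_C\,\omega_C(x')$ with $z_C^2=1$. Let $e_C$ be the operator on $E$ given by the indicator of the set of configurations that equal $y_C$ on $C$. Let $J_C$ be averaging over $C^\circ$. As the cores are disjoint, the operator
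\[Q=\bigoplus_Cz_Ce_C\,\omega_C^{-1}J_C\,\omega_C\]
satisfies $\|Q\|\le1$ and $Q^3=Q$. We claim that
\begin{equation}\label{eq:approx}
\|\rho(T)-Q\|\le1/50.
\end{equation}

Consider first the part $T_C$ of $\rho(T)$ carried by the edges of a block $C$ of type $n$, with $z_C$ and $\omega_C$ removed. On $\ell^2$ it decomposes according to the codeword on $C$. At $y_C$ it is $A_n/m$, which is within $3/\sqrt m$ of $J_n$. At any other codeword it is dominated entrywise by the compression of $A_n/m$ to at most $N_n/m$ vertices, whose norm is at most $4/\sqrt m$ by (X1). So $T_C-e_CJ_n$ has norm at most $4/\sqrt m$ on $\ell^2$. Its norm on $\ell^\infty$ is at most $2$, because its coefficients are built from indicators of cosets. By interpolation its norm on $\ell^p$ is at most $4m^{-1/p}$. The compression of $J_n$ to $C^\circ$ is within $N_n^{-1/2}$ of $J_C$. Hence the part of $\rho(T)$ carried by all core edges is within $5m^{-1/p}$ of $Q$.

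The other edges belong to the tree. Write their contribution as $U+U'$, where $U$ moves mass away from $o$ and $U'$ moves it towards $o$. Each vertex receives at most one term under $U$, and the same holds for the adjoint of $U'$. Therefore, with $\zeta$ ranging over unit vectors in the fibre,
\[\|U\|^p\le m^{-p}\sup_\zeta\sum_{s}\|e_s^-\zeta\|_{\ell^p}^p,\qquad\|U'\|^{p'}\le m^{-p'}\sup_\zeta\sum_s\|e_s^+\zeta\|_{\ell^{p'}}^{p'}.\]
We show that the suprema are at most $mLM$ and $mL\Theta^{p'}$. Fix a port and a direction. The corresponding idempotents form a family $(e_j)_{j\in I}$. In the first sum $|I|=K$ and each occurs $LM$ times, and in the second $|I|=KM$ and each occurs $L$ times. If the $e_j$ act as scalars, at most one is nonzero and the bounds are clear. Otherwise they are character idempotents of the dual $H$ of $\F_2^I$, which acts isometrically on the fibre. For each point $z$, the numbers $(e_j\zeta)(z)$ are the Rademacher coefficients $\hat f(j)$ of the function $f(u)=(u\zeta)(z)$ on $H$. With the uniform probability measure on $H$, the inequalities of Bessel, H\"older and Khintchine give
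\[\Big(\sum_j|\hat f(j)|^p\Big)^{1/p}\le\|f\|_{L^p},\qquad\Big(\sum_j|\hat f(j)|^{p'}\Big)^{1/p'}\le|I|^{1/2-1/p}\sqrt p\,\|f\|_{L^{p'}}.\]
Raising these to the powers $p$ and $p'$ and summing over $z$ proves the bounds. Thus $\|U\|\le m^{-1/p'}(LM)^{1/p}$ and $\|U'\|\le m^{-1/p}L^{1/p'}\Theta$, and \eqref{eq:approx} follows from \eqref{E}.

Every operator $b$ within $1/50$ of $Q$ satisfies $\|b^3-b\|<1/10$. Applying this to the regular representations shows that $T$ is gapped in $\Fp(\HH)$.

Let $Q_0,Q_1$ be the operators $Q$ for $\rho_0,\rho_1$. Their summands at $B$ are $J_B$ and $-J_B$. At $C\neq B$ they are $e_CJ_C$ and $e_C\omega_C^{-1}J_C\omega_C$, where $\omega_C=e^{i\pi\phi_C}$. The difference has norm at most $2\|\omega_C-1\|_{L^p}$, for the uniform probability measure on $C^\circ$. This tends to $0$ as $C$ leaves every finite set of blocks. Indeed, for large types $\phi_C$ is supported on a small fraction of $C$, and for each fixed type $\phi_C\to0$ because $a$ vanishes at infinity. So $Q_0-Q_1$ is compact.

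By \eqref{eq:approx}, the linear paths from $\rho_j(T)$ to $Q_j$ consist of gapped operators. Hence $\ind_{B,y}[P]=\ind(\chi(Q_0),\chi(Q_1))$. The summand at $B$ contributes $1$. The other summands are pairs of contractive idempotents of equal finite rank, all but finitely many at distance less than $1/2$. Together they contribute $0$.
\end{proof}

\subsection{Decoys}

Fix a block $B$ of type $n$. We construct a random labelled graph $\M\supset B$ with symbols on its vertices. Each vertex will also have a \emph{model} in $B$.

Start with $B$ and the symbols $y_B$, each vertex being its own model. Perform $n$ rounds of the following operation. At each vertex $x$ created in the preceding round, or each $x\in B$ in the first round, attach a pendant edge for every outgoing or incoming letter that is admitted by the symbol of $x$ and is not yet present at $x$. The model of a new vertex is the neighbour of the model of $x$ with the same port and direction. The new vertex receives the symbol of its model, with all tail marks replaced by fresh uniformly random ones. There is one exception: if the new edge points towards $x$, its own tail mark is used at its port. All edges of $\M$ are then open. Reading labels extends the inclusion of $B$ to a map $\M\to\X$.

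\begin{lemma}\label{lem:decoy}
For every base vertex $o\in B$, the map $\M\to\X$ is injective and preserves distances from $o$, and the vertices of $\M\setminus B$ are free.
\end{lemma}

\begin{proof}
Let $x\in\M$ lie in the tree attached at $v\in B$. We show by induction that $\gamma_x$ is $\gamma_v$ followed by the path from $v$ to $x$ in that tree. Suppose this holds for $x$, and let $C\neq B$ contain $x$. The final segment of $\gamma_x$ in $C$ consists of a piece in $B$ and a part outside $B$. The shadow of the second part is read in $C$, so it is reduced, and it is also read along the models in $X_n$. If $C$ is not of type $n$, its length is less than $g_C/100$ by (X3). Otherwise its length is at most $n\le g_C/100$. So $x\notin C^\circ$. If $x\ne v$, then also $x\notin B$ by convexity, so $x$ is free.

It follows that an edge attached at $x$ is not a core edge, and so it belongs to the tree of geodesics. It is not the last edge of $\gamma_x$, hence it prolongs $\gamma_x$. This completes the induction, and all assertions follow.
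\end{proof}

By Lemma \ref{lem:extend}, the symbols on $\M$ extend to an element of $Y$. Let $y^{(n)}$ be a Haar-random element of the coset of all extensions. Its restriction to $B$ is $y_B$. For $h\in\C G$ put
\[\Phi_n(h)=\frac1{N_n}\sum_{x,x'\in B}|\rho_{y^{(n)},1}(h)(x,x')|.\]

\begin{proposition}\label{prop:decoy}
Assume \eqref{O}. There is a constant $c_0$ such that $\limsup_n\E\,\Phi_n(h)\le c_0\|h\|_{p,*}$ for all $h\in\C G$.
\end{proposition}

\begin{proof}
Choose $R$ such that, for $h$ and for $h^*$, the functions $h_\gamma$ vanish when $|\gamma|>R$ and depend only on the symbols in the ball of radius $R$ about $1$. Let $n$ be large. Let $\mathcal W$ be the set of reduced words of length at most $R$ that can be read in $B$ and in which at least half of the letters are inverses of elements of $S$. By convexity and the girth bound, these words represent distinct elements of $\Gamma$. For a uniformly random $v\in B$, put
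\[\Psi(h)=\sum_{w\in\mathcal W}\E\big[\,|h_w(v^{-1}y^{(n)})|\cdot1_{\{w\text{ can be read in }B\text{ from }v\}}\big].\]
A geodesic of length at most $R$ between vertices of $B$ has its label in $\mathcal W$ in at least one of its two directions. Hence
\begin{equation}\label{eq:two}
\E\,\Phi_n(h)\le\Psi(h)+\Psi(h^*).
\end{equation}
It suffices to prove $\Psi(h)\le c\|h\|_p+o(1)$ with $c$ independent of $h$. The second term in \eqref{eq:two} is the one that requires the symmetrized norm.

\emph{Locality.} Let $\mathcal B$ be the set of blocks $C$ with $\operatorname{dist}(v,C)\le R$ and $g_C\le10R$. Let $U$ be the union of these blocks and the ball of radius $R$ about $v$. Then $U$ lies within a distance $R'$ of $v$ that does not depend on $n$. Let $\tau$ record the labels of the reduced paths of length at most $R'$ from $v$ in $\M$, together with the symbols at their endpoints. We claim that, given $v$ and $\M$, the law of $v^{-1}y^{(n)}$ on the ball of radius $R$ is that of Haar measure on $Y$ conditioned on the symbols in $\tau$. Write $\mu_\tau$ for this conditioned measure.

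Both laws are uniform on cosets, and the first coset is contained in the second. So it suffices to show the following: if $y_0\in Y$ vanishes on the ball of radius $R'$ about $v$ in $\M$, then some $y_1\in Y$ vanishes on $\M$ and agrees with $y_0$ on $U$. Take $o=v$. By Proposition \ref{prop:cores}(c), $\mathcal B$ is closed under taking parents, and every vertex of $U$ is free or lies in the core of a block in $\mathcal B$. Also $B\notin\mathcal B$. Put $y_1=y_0$ on $U$, and $y_1=0$ on $B^\circ$ and on the other free vertices. By Lemma \ref{lem:decoy}, $y_1$ vanishes on $\M$. Lemma \ref{lem:extend}, applied to $\mathcal B\cup\{B\}$, proves the claim.

Let $\sigma\subset\tau$ be the set of labels of those paths that stay in $B$. We have shown that
\begin{equation}\label{eq:psi}
\Psi(h)=\sum_{w\in\mathcal W}\E\Big[1_{\{w\in\sigma\}}\int|h_w|\,d\mu_\tau\Big].
\end{equation}

\emph{The block is hidden.} The law of $(\tau,\sigma)$ is determined by that of the labelled ball of radius $R'+1$ about $v$ in $B$. By (X5), we change \eqref{eq:psi} by $o(1)$ if we compute this law with independent uniform marks on $B$, keeping $\mathcal W$ fixed. We do so from now on, and we define $\mu_\tau$ arbitrarily for values of $\tau$ that did not occur before.

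Given $v$, the pair $(\tau,\sigma)$ can now be sampled as follows. First grow $\tau$ from the single vertex $v$ by the rule defining $\M$, with fresh tail marks at $v$ as well. Then build $\sigma$ outwards from $v$. At each vertex of $\sigma$, and for each port and direction other than that of the edge by which it was reached, select uniformly one of the $L$ outgoing or $LM$ incoming edges of $\tau$. This gives the right law: the marks along $\sigma$ are independent and uniform, and the remaining tail marks follow the rule for $\M$. Each inverse letter of $w$ requires a choice among $LM$ edges, and each other letter a choice among $L$. So for $w\in\mathcal W$,
\begin{equation}\label{eq:hidden}
\varphi_w:=\Pr(w\in\sigma\mid\tau)\le(LM^{1/2})^{-|w|},
\end{equation}
and we may replace $1_{\{w\in\sigma\}}$ by $\varphi_w$ in \eqref{eq:psi}.

\emph{Summation.} Suppose $\HH=\G$. Since $\sigma$ has at most $d^t$ words of length $t$, we have $\sum_{|w|=t}\varphi_w\le d^t$. H\"older's inequality, Lemma \ref{lem:rows} and \eqref{eq:hidden} bound \eqref{eq:psi} by
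\[\|h\|_p\Big(\sum_{t\ge0}d^t(LM^{1/2})^{-(p-1)t}\Big)^{1/p}.\]
Suppose $\HH=G$, and put $\nu=\E\mu_\tau$. By (X4), $\E\varphi_w\le2(2/KLM)^{|w|}$, so \eqref{eq:hidden} gives $\E\varphi_w^2\le2(2/KL^2M^{3/2})^{|w|}$. There are at most $(dKLM)^t$ words of length $t$. The Cauchy--Schwarz and H\"older inequalities and Lemma \ref{lem:rows} bound \eqref{eq:psi} by
\[\sum_{w\in\mathcal W}(\E\varphi_w^2)^{1/2}\|h_w\|_{L^2(\nu)}\le\sqrt2\,\|h\|_p\Big(\sum_{t\ge0}(dKLM)^t\Big(\frac{2}{KL^2M^{3/2}}\Big)^{pt/2}\Big)^{1/p}.\]
In both cases the series converges by \eqref{O}.
\end{proof}

\subsection{The index of a symmetrized class}

Proposition \ref{prop:decoy} controls vectors that are spread out near $B$. The next lemma controls the others. We write $\mathcal N_r$ for the $r$-neighbourhood of $B$ in $\X$.

\begin{lemma}\label{lem:sparse}
Let $q\in(1,\infty)$, $h\in M_k(\C[\widehat Y\rtimes F])$ and $\varepsilon>0$. There are $r$ and $\delta>0$ such that the following holds for all blocks $B$ of sufficiently large type $n$. If $y\in Y$, the connection $\alpha$ is flat on all blocks other than $B$, and the support of $\xi\in\ell^q(\Gamma)^k$ has at most $\delta N_n$ points in $\mathcal N_r$, then
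\[\|\rho_{y,\alpha}(h)\xi\|\le(\|\rho_{y,1}(h)\|+\varepsilon)\|\xi\|.\]
\end{lemma}

\begin{proof}
Let $R$ bound the lengths of the words of $F$ occurring in $h$. Let $\eta>0$ be small, put $r=r(\eta)+R+2$, and let $\beta$ be the number of edges in a ball of radius $r$ in $\X$. Put $\eta'=\eta^q/\beta$. Let $Z$ be the set of vertices of $B$ within distance $r$ of the support of $\xi$. If $\delta$ is small and $n$ is large, then by (X2) any $j$ vertices of $Z$ span at most $(1+\eta'/2)j$ edges. If $j<g_n$, they span at most $j-1$. For $g_n\ge2/\eta'$, the constant weight $1-\eta'$ therefore gives total weight at most $j-1$ to the edges spanned by any $j\geq1$ vertices of $Z$. By Edmonds' theorem \cite{Ed}, nonnegative edge weights with this property are convex combinations of indicators of forests. So there is a random forest in $Z$ containing each edge spanned by $Z$ with probability $1-\eta'$.

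Change the gauge on $B$ so that $\alpha$ is $1$ on the forest, and extend the result to a connection $\alpha'$ by Lemma \ref{lem:gauge}(b). Then $\alpha'$ is gauge equivalent to $\alpha$ on $\X$. Hence $\|\rho_{y,\alpha}(h)\xi\|=\|\rho_{y,\alpha'}(h)\xi'\|$, where $\xi'$ differs from $\xi$ by pointwise phases.

Let $e$ be an edge within distance $R$ of the support of $\xi$. With probability at least $1-\eta^q$, all edges of $B$ within distance $r(\eta)$ of $e$ lie in the forest, and then $|\alpha'(e)-1|\le\eta$. So $\E|\alpha'(e)-1|^q\le(3\eta)^q$. Expanding $h$ into group elements gives
\[\E\,\|(\rho_{y,\alpha'}(h)-\rho_{y,1}(h))\xi'\|\le3R\eta\,c(h)\|\xi\|,\]
where $c(h)$ is the sum of the norms of the coefficients of $h$. Choose $\eta$ with $3R\eta\,c(h)\le\varepsilon$.
\end{proof}

We combine the two estimates by taking high powers, in the spirit of \cite{CHH}.

\begin{proposition}\label{prop:vanish}
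Assume \eqref{O}, and let $\kappa\in K_0(\Fps(\HH))$. For every block $B$ of sufficiently large type there is $y\in Y$ with $y|_B=y_B$ such that $\ind_{B,y}((\iota_p)_*\kappa)=0$.
\end{proposition}

\begin{proof}
The unit has index $0$, so we may assume that $\kappa=[e]$ for an idempotent $e\in M_k(\Fps(\HH))$. Put $\varepsilon=1/100$. Choose $f\in M_k(\C[\widehat Y\rtimes F])$ whose image in $M_k(\C G)$ is so close to $e$ that it is gapped, that $[\chi(f)]=[e]$, and that $h=f^2-f$ has $\|h\|_{p,*}\le\varepsilon$. It suffices to find $y$ for which $\rho_\theta(h)$ has spectral radius less than $1/4$ for all $\theta\in[0,1]$. For then every $\rho_\theta(f)$ is gapped, and
\[\ind_{B,y}[e]=\ind\big(\chi(\rho_0(f)),\chi(\rho_1(f))\big)=\ind\big(\chi(\rho_0(f)),\chi(\rho_0(f))\big)=0.\]

Choose $r$ and $\delta$ so that Lemma \ref{lem:sparse} holds both for $h$ on $\ell^p$ and for $h^*$ on $\ell^{p'}$. In both cases the constant it provides is at most $2\varepsilon$. For $B$ of type $n$ put
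\[\Sigma_j(y)=\frac1{\delta N_n}\sum_{x,x'\in\mathcal N_r}\|\rho_{y,1}(h^j)(x,x')\|.\]
Each vertex of $\mathcal N_r$ is $vu$ with $v\in B$ and $|u|\le r$. Moreover $\rho_{y,1}(h^j)(vu,v'u')=\rho_{y,1}(uh^ju'^{-1})(v,v')$. Applying Proposition \ref{prop:decoy} to the entries of the matrices $uh^ju'^{-1}$ gives
\[\limsup_n\E\,\Sigma_j(y^{(n)})\le c_1\varepsilon^j,\]
with $c_1$ independent of $j$. Put $c_2=c_1+1$, and fix $J$ with $c_2(8\varepsilon)^J<4^{-J}$. For large $n$, the expectation of $\sum_{j=1}^J(2\varepsilon)^{-j}\Sigma_j(y^{(n)})$ is less than $c_2$. So some value $y$ of $y^{(n)}$ satisfies
\[\Sigma_j(y)\le c_2(2\varepsilon)^j\qquad(1\le j\le J).\]

Only finitely many words of $F$ occur in $h,\dots,h^J$. The equalities among their images in $\Gamma$ follow from the relators of finitely many graphs $X_{n'}$. For large $n$, the connection $\alpha_\theta$ is flat on all blocks of these types. Each entry of $\rho_\theta(h^j)$ is then the corresponding entry of $\rho_{y,1}(h^j)$ multiplied by a phase.

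Write $H=\rho_\theta(h)$, and let $\xi\in\ell^p(\Gamma)^k$ and $\zeta\in\ell^{p'}(\Gamma)^k$ be unit vectors. Let $\xi_1$ be the restriction of $\xi$ to the set of $x\in\mathcal N_r$ with $\|\xi(x)\|\le(\delta N_n)^{-1/p}$, and put $\xi_2=\xi-\xi_1$. Define $\zeta_1,\zeta_2$ in the same way, with $p'$ in place of $p$. Lemma \ref{lem:sparse} applies to $\xi_2$ and $\zeta_2$. In the identity
\[\langle H^j\xi,\zeta\rangle=\langle H^j\xi_1,\zeta_1\rangle+\langle H^{j-1}H\xi_2,\zeta\rangle+\langle H^{j-1}\xi_1,H^*\zeta_2\rangle,\]
the first term on the right has modulus at most $\Sigma_j(y)$. Each of the other two has modulus at most $2\varepsilon\|H^{j-1}\|$. Thus
\[\|H^j\|\le c_2(2\varepsilon)^j+4\varepsilon\|H^{j-1}\|\qquad(1\le j\le J).\]
By induction $\|H^j\|\le c_2(8\varepsilon)^j$. In particular $\|H^J\|<4^{-J}$, as required.
\end{proof}

Propositions \ref{prop:idempotent} and \ref{prop:vanish} together give our main technical result.

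\begin{theorem}\label{thm:main}
If \eqref{E} and \eqref{O} hold, then the class of $P=\chi(T)$ is not in the image of $(\iota_p)_*\colon K_0(\Fps(\HH))\to K_0(\Fp(\HH))$.
\end{theorem}

\section{Examples}\label{sec:examples}

It remains to satisfy \eqref{E} and \eqref{O} simultaneously. In each case we fix $p$ and let $m$ be large. We write $\asymp$ for equality up to factors bounded independently of $m$.

\subsection{Finitely generated groups}

\begin{theorem}\label{thm:groups}
If $2<\max\{p,p'\}\le2+10^{-4}$, the parameters can be chosen so that the class of some idempotent in $\Fp(G)$ is not in the image of $K_0(\Fps(G))$.
\end{theorem}

\begin{proof}
By duality we may assume that $p=2+t$ with $0<t\le10^{-4}$. Take
\[L=1,\qquad M=m,\qquad K=\lceil m^{1/t}\rceil.\]
Then $K\ge(2m)^{8000}$ for large $m$. The first term in \eqref{E} is $m^{-t/p}$, and the second is
\[\asymp\big(m^{-1}(KM)^{t/2}\big)^{1/p}\asymp m^{-(1-t)/2p}.\]
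The expression in \eqref{O} is
\[\asymp m^{\,2+1/t-(1/t+3/2)(1+t/2)}=m^{-3t/4}.\]
All three tend to $0$, so Theorem \ref{thm:main} applies.
\end{proof}

\subsection{Ample groupoids}

\begin{theorem}\label{thm:groupoids}
For every $p\in(1,\infty)\setminus\{2\}$, the parameters can be chosen so that $(\iota_p)_*\colon K_0(\Fps(\G))\to K_0(\Fp(\G))$ is not surjective.
\end{theorem}

\begin{proof}
Assume $p>2$, and choose $t>0$ with $t<p'-1$ and $3t<p-p'$. Take
\[K=(2m)^{8000},\qquad L=\lceil m^{p'-1-t}\rceil,\qquad M=\lceil m^{4t}\rceil.\]
Then $L=o(m^{p'-1})$ and $LM=o(m^{p-1})$, which gives \eqref{E} for large $m$. Since $(p-1)(p'-1)=1$, we have $(LM^{1/2})^{p-1}\ge m^{1+t(p-1)}$, which gives \eqref{O}.
\end{proof}

\begin{remark}
For $p>3$ the groupoid can be chosen so that the class has no counterpart even in the reduced $C^*$-algebra. Take $L=1$ and $M=\lceil m^\beta\rceil$ with $2<\beta<p-1$. For large $m$, condition \eqref{E} holds at the exponent $p$, and \eqref{O} holds at the exponent $2$. So $[P]\in K_0(\Fp(\G))$ has all indices $\ind_{B,y}$ equal to $1$. By Proposition \ref{prop:vanish}, no class in $K_0(C_r^*(\G))$ has this property for the corresponding indices on $\ell^2(\Gamma)$.
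\end{remark}

\begin{remark}
Our theorems concern surjectivity of the natural map $(\iota_p)_*$, which is what the conjecture of Liao and Yu requires. We do not decide whether this map is always injective, nor whether its domain and codomain can be non-isomorphic as abstract groups. For groups we also leave open the exponents outside the range of Theorem \ref{thm:A}. Small cancellation forces $K$ to be a large power of $m$, and the factor $\Theta$ in \eqref{E} then confines the construction to a neighbourhood of $2$.
\end{remark}

\end{document}
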